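\documentclass[aps,pra,amssymb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks]{hyperref}
\newcommand{\sket}[1]{\vert #1 \rangle\!\rangle}
\newcommand{\sbra}[1]{\langle\!\langle #1 \vert}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eq}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}

\begin{document}

\title{Exact Current Fluctuations from the N\'eel State in a Tight-Binding Chain with Dephasing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tight-binding chain with dephasing noise is a diffusive quantum many-body system whose full counting statistics (FCS) of current is known exactly for step initial conditions.
Cold-atom measurements of current fluctuations, however, start from the alternating (N\'eel) state, which that solution does not cover.
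In this Letter, we solve the FCS for the N\'eel state at every time and every dephasing strength.
The moment generating function is a Pfaffian series built from the Bessel kernel, or equivalently an average over the hard edge of the Laguerre orthogonal ensemble.
We deduce that the cumulant generating function at time $t$ equals one half of the equilibrium one at time $2t$, with an error bounded independently of time and dephasing.
This turns a long-time prediction of macroscopic fluctuation theory into a finite-time statement.
It also gives the large-deviation principle and the ballistic-to-diffusive crossover for all real counting fields, with a uniform error bound.
\end{abstract}

\maketitle

{\it Introduction.---}
In one-dimensional diffusive systems, current fluctuations never forget the initial state.
For the symmetric simple exclusion process (SEP), the full counting statistics (FCS) is known exactly when the initial occupations are independent, with one density on each side of the origin~\cite{DG1}.
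A deterministic initial state with the same mean density has a different FCS.
At half filling, macroscopic fluctuation theory (MFT) predicts that the two cumulant generating functions (CGFs) differ by a factor $\sqrt2$ at long times~\cite{DG2}.
MFT has recently been solved for the alternating state of the semi-infinite SEP as well~\cite{McCulloch}.

For quantum dynamics, Ishiyama, Fujimoto, and Sasamoto obtained the FCS of the tight-binding chain with dephasing noise as a Fredholm determinant~\cite{IFS}.
They used a mapping to the Hubbard model~\cite{MEP} and an integral formula for its propagator~\cite{IFSprop}.
Their result covers the step initial condition with two densities.
The experiments of Refs.~\cite{Wienand,Kwon} instead prepare the alternating, or N\'eel, state.
To compare with Ref.~\cite{Kwon}, the authors of Ref.~\cite{IFS} therefore had to convert their result through the MFT relation, which applies only at long times.
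Other exact results for this chain include the mean density~\cite{IFSdens} and the equilibrium variance~\cite{Moca}.
To our knowledge, the finite-time FCS from the N\'eel state has not been obtained for nonzero dephasing.

In this Letter, we derive this FCS exactly.
The answer is a Pfaffian series associated with the Laguerre orthogonal ensemble (LOE), and we show that the determinant of Ref.~\cite{IFS} belongs to the corresponding unitary ensemble.
The same change of symmetry class is familiar from flat and curved growth in the Kardar--Parisi--Zhang class~\cite{BR,CLD,OQR}.
The relation between the two ensembles gives a quantitative version of the MFT relation that holds at all times, including the ballistic regime.
We use it to obtain the long-time behavior with an error bound that is uniform in the dephasing strength.
Complete derivations are given in End Matter and in the Supplemental Material (SM).

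{\it Setup.---}
We use the model and the units of Ref.~\cite{IFS}.
Spinless fermions on $\mathbb Z$ evolve according to
\eq{
\frac{d\rho}{dt}=-i[H,\rho]+4\gamma\sum_x\Big(n_x\rho n_x-\frac12\{n_x,\rho\}\Big),
\qquad H=-\sum_x\kappa_x(a_x^\dagger a_{x-1}+\mathrm{h.c.}),
\label{eq:GKSL}
}
with $n_x=a_x^\dagger a_x$, $\gamma\ge0$, and $\kappa_x=1$.
Other hopping amplitudes $\kappa_x$ appear only as a device in the derivation.
Initially the even sites are occupied and the odd sites are empty.
The integrated current $Q_t$ is the increase in the number of particles on the sites $x\ge1$ up to time $t$.
Its moment generating function (MGF) $\av{e^{\lambda Q_t}}$ is defined as the limit of open chains $-L<x\le L$.
We write
\eq{
c:=4\gamma,\qquad \zeta:=\sinh(\lambda/2).
}

{\it Algebraic framework for $\av{e^{\lambda Q_t}}$.---}
The starting point is an expression of the MGF as a single Hubbard amplitude.
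Consider a finite chain whose right part $\Lambda_r$ has $N$ sites.
Set $f_x=e^\lambda$ on the initially occupied sites and $f_x=1$ on the others.
Then
\eq{
\av{e^{\lambda Q_t}}=\sum_{|Y|=N}\sbra{\Lambda_r}\,\mathrm Te^{\int_0^t\mathcal G}\,\sket{Y}\;
\frac{\prod_{y\in Y}f_y}{\prod_{x\in\Lambda_r}f_x},
\qquad \mathcal G:=\mathcal A_+-\mathcal A_-+c(D-N).
\label{eq:amp}
}
Here $\sket Y$ is the state of spin-$1/2$ fermions with doublons on $Y$, and $D$ counts doublons.
The hopping terms are $\mathcal A_+=\sum_{x,\sigma}\kappa_xa^\dagger_{x\sigma}a_{x-1,\sigma}$ and $\mathcal A_-=\mathcal A_+^\dagger$.
The time ordering $\mathrm T$ allows $\kappa_x$ to depend on time.

To derive Eq.~\eqref{eq:amp}, write Eq.~\eqref{eq:GKSL} as the average of a free-fermion evolution in a white-noise potential~\cite{Cao}, with one-particle propagator $U$.
For each realization, Wick's theorem gives the generating function of the particle number in $\Lambda_r$ as $\det[U\,\mathrm{diag}(f)\,U^\dagger]_{\Lambda_r}$.
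By the Cauchy--Binet formula, this equals $\sum_Y|\det U_{\Lambda_r,Y}|^2\prod_{y\in Y}f_y$.
The noise average of $|\det U_{\Lambda_r,Y}|^2$ is the transition probability from $Y$ to $\Lambda_r$ under Eq.~\eqref{eq:GKSL}.
Following Ref.~\cite{MEP}, we regard the two sides of $\rho$ as two spin species.
The gauge transformation $a_x\to i^xa_x$ makes the hopping real, and the generator becomes $\mathcal G$.

We evaluate Eq.~\eqref{eq:amp} in three steps.
First, we represent Hubbard states by polynomials, so that the time evolution of a suitable auxiliary chain is multiplication by an exponential (Sec.~\ref{sec:poly} of SM).
Second, we derive recursion relations for the alternating state and solve them (Sec.~\ref{sec:overlap}).
Third, we choose the auxiliary chain so that the solution is a random-matrix average, and let that chain tend to the uniform one (Secs.~\ref{sec:LOE} and \ref{sec:Pf}).

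{\it Exact solution of $\av{e^{\lambda Q_t}}$.---}
Define the weight and the Bessel kernel
\eq{
\theta_t(v):=\begin{cases}e^{-4\gamma(t-\sqrt{t^2-v})},&0\le v<t^2,\\0,&v\ge t^2,\end{cases}
\qquad
K(v,v'):=4\int_0^1da\,J_0(4\sqrt{av})J_0(4\sqrt{av'}).
\label{eq:kernel}
}
Our main result is that, for all $t\ge0$, $\gamma\ge0$, and $\lambda\in\mathbb C$,
\eq{
\av{e^{\lambda Q_t}}&=\sum_{m\ge0}(e^\lambda-1)^m e^{-\lambda\lfloor m/2\rfloor}q_m(t),\\
q_m(t)&=\frac1{4^m}\int_{0<v_1<\dots<v_m<t^2}\Pf[A]\prod_{j=1}^m\theta_t(v_j)\,dv_j ,
\label{eq:main}
}
with $q_0=1$.
The antisymmetric matrix $A$ has the entries
\eq{
A_{jk}=(\partial_v-\partial_{v'})K(v,v')\big|_{v=v_j,\,v'=v_k},\qquad 1\le j,k\le m.
}
For odd $m$ it has one more row and column, with $A_{j,m+1}=K(v_j,0)$.
Time and dephasing enter only through $\theta_t$.

Comparison with the Gauss forward interpolation formula shows that $q_m$ is the average of the binomial coefficient $\binom{Q_t+\lfloor(m-1)/2\rfloor}{m}$.
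Every moment is thus a finite sum of explicit integrals.
In particular,
\eq{
\av{Q_t}=q_1=\int_0^{t^2}dv\,\theta_t(v)\frac{J_1(4\sqrt v)}{2\sqrt v},
\qquad \av{Q_t^2}_c=2q_2+q_1-q_1^2 .
\label{eq:var}
}

For real $\lambda$, the solution has an equivalent probabilistic form.
Let $\mathbb E_N$ denote the LOE average over $0<v_1<\dots<v_N$, with density proportional to $\prod_{j<k}(v_k-v_j)\prod_je^{-2v_j/N}$.
Then, with $N$ even,
\eq{
\av{e^{\lambda Q_t}}=\lim_{N\to\infty}\mathbb E_N\big[\mathrm{Re}\,\Xi+e^{\lambda/2}\,\mathrm{Im}\,\Xi\big],
\qquad \Xi:=\prod_{k=1}^N\big[1+i(-1)^{k+1}\zeta\,\theta_t(v_k)\big].
\label{eq:LOE}
}

The short-time expansion provides a check that can be done by hand.
Near the origin, $A_{12}\simeq\frac{32}3(v_2-v_1)$, so Eq.~\eqref{eq:main} gives $q_2=t^6/9-8ct^7/105+O(t^8)$.
In the Dyson series of Eq.~\eqref{eq:amp}, the leading contribution to $\av{Q_t(Q_t-1)}/2$ comes from one configuration with $Q_t=-1$, reached by three hops of each species.
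To first order in $c$ it equals $(t^3/3)^2(1-\frac{24}{35}ct)$, in agreement.

{\it Long-time behavior of current fluctuations.---}
Define the Fredholm determinant
\eq{
Z(\lambda,t):=\det[\hat I+\zeta^2\,\theta_t\hat K\theta_t]_{[0,t^2]}.
\label{eq:Z}
}
We show in End Matter that $Z(\lambda,t)$ is the determinant of Ref.~\cite{IFS} for the half-filled equilibrium state at time $2t$.
We also show that
\eq{
\Big|\log\av{e^{\lambda Q_t}}-\frac12\log Z(\lambda,t)\Big|\le\frac34|\lambda|
\label{eq:half}
}
for all real $\lambda$, all $t$, and all $\gamma$.
When the CGF grows as $\sqrt t$, doubling the time and halving the CGF produces the factor $1/\sqrt2$ of Ref.~\cite{DG2}.
Equation~\eqref{eq:half} requires neither long times nor diffusive transport.

Estimating $Z$ gives
\eq{
\log\av{e^{\lambda Q_t}}&=\frac{2t}\pi\int_0^1ds\,\log\Big[1+\zeta^2e^{-8\gamma t(1-\sqrt{1-s^2})}\Big]+\mathcal E,\\
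|\mathcal E|&\le C\big[|\lambda|+\zeta^4\log(2+t)\big],
\label{eq:cross}
}
where $C$ is an absolute constant.
At $\gamma=0$ the leading term is the ballistic CGF $(4t/\pi)\log\cosh(\lambda/2)$.
At fixed $\gamma t$ it describes the crossover.
At fixed $\gamma>0$, dominated convergence with $1-\sqrt{1-s^2}\ge s^2/2$ yields
\eq{
\lim_{t\to\infty}\frac{\log\av{e^{\lambda Q_t}}}{\sqrt t}=\frac1{\sqrt{4\gamma}}\int_{-\infty}^\infty\frac{dk}\pi\log\big(1+\zeta^2e^{-k^2}\big).
\label{eq:diff}
}
The limit is finite and differentiable for all real $\lambda$.
By the G\"artner--Ellis theorem, $Q_t/\sqrt t$ therefore obeys a full large-deviation principle with speed $\sqrt t$, and the rate function is the Legendre transform of Eq.~\eqref{eq:diff}.

For $\lambda$ of order $t^{-1/4}$, the error $\mathcal E$ tends to zero.
Hence the MGF of $Q_t/t^{1/4}$ converges to that of a Gaussian, and so do all its moments.
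In particular, $\av{Q_t^2}_c\simeq\sqrt t/(4\sqrt{\pi\gamma})$, which proves the value that Ref.~\cite{IFS} inferred from MFT.

{\it Discussion on experimental realizations.---}
The comparison in Ref.~\cite{IFS} uses $1/(2\gamma)=0.91$ and $1\le t\le10$.
In this window the asymptotic variance lies between about $0.2$ and $0.6$, so additive corrections can matter.
We show in End Matter that, at all times,
\eq{
\Big|\av{Q_t^2}_c-\frac12\,\partial_\lambda^2\log Z(\lambda,t)\big|_{\lambda=0}\Big|\le\frac18 .
\label{eq:varbound}
}
Equation~\eqref{eq:var} removes the need for any conversion, since it gives the variance for the experimental initial state directly.
We have not evaluated it numerically or fitted it to the data.
It does not account for finite system size, correlated noise, or defects in the initial state.

{\it Conclusion and future prospects.---}
We have obtained the FCS of current from the N\'eel state in the tight-binding chain with dephasing noise, at every time and dephasing strength.
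The step and N\'eel states correspond to the unitary and orthogonal hard-edge ensembles, with the same weight $\theta_t$.
This correspondence gives a finite-time relation between their CGFs and controls the long-time behavior for all real counting fields.

A natural next problem is the partially polarized N\'eel state, which models preparation defects and is solvable within MFT on the half-line~\cite{McCulloch}.
Deterministic initial states away from half filling also remain open, because our recursion uses the period two in an essential way.

\section*{End Matter}

{\it Identification of $Z$.---}
Reference~\cite{IFS} gives the MGF for the step initial condition as $\det[\hat I+\omega\hat K^{(\gamma,t)}]_{[0,t]}$.
When both densities are $1/2$, one has $\omega=\zeta^2$.
With $r=t-u$, $r'=t-u'$, and $\varepsilon(z)=z-1/z$, the kernel is $K^{(\gamma,t)}(u,u')=e^{-2\gamma(u+u')}K^0$, where
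\eq{
K^0=\oint\frac{dz}{2\pi iz}\oint\frac{dw}{2\pi iw}\,\frac{-(z+1/z)\,\varepsilon(w)}{\varepsilon(z)-\varepsilon(w)}\,
\frac{e^{t\varepsilon(z)+r(z+1/z)}}{e^{t\varepsilon(w)+r'(w+1/w)}},\qquad |w|<|z|<1 .
}
Put $j(V)=J_0(2\sqrt V)$, $V=t^2-r^2$, $V'=t^2-r'^2$, and $k(V,V')=\int_0^1j(aV)j(aV')\,da$.
Bessel's equation $(Vj')'=-j$ implies
\eq{
k(V,0)=-j'(V),\qquad(\partial_V+\partial_{V'})k(V,V')=-j'(V)j'(V').
}
Differentiating $K^0$ in $t$ at fixed $r$ and $r'$ cancels the denominator, so
\eq{
\partial_tK^0=\partial_rj(V)\,\partial_tj(V')=\partial_t[2r\,k(V,V')].
}
At $t=r'$, the $w$ integral is a simple residue at the origin, and $K^0=\partial_rj(V)=2r\,k(V,0)$.
Hence $K^0=2r\,k(V,V')$ for all $t$.
Since $dV=2r\,du$, the determinant equals $\det[\hat I+\omega\theta_t\hat k]_{[0,t^2]}$.
Now replace $t$ by $2t$ and $V$ by $4v$.
The relations $\theta_{2t}(4v)=\theta_t(v)^2$ and $4k(4v,4v')=K(v,v')$ give Eq.~\eqref{eq:Z}.
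We use Ref.~\cite{IFS} only for this interpretation of $Z$.

{\it Derivation of Eqs.~\eqref{eq:half} and \eqref{eq:varbound}.---}
The function $F(v):=\frac12\log[1+\zeta^2\theta_t(v)^2]$ is nonincreasing, and $F(0)\le\log\cosh(\lambda/2)\le|\lambda|/2$.
In Eq.~\eqref{eq:LOE} we have
\eq{
\Xi=e^{\sum_kF(v_k)}e^{i\phi},\qquad\phi=\sum_k(-1)^{k+1}\arctan[\zeta\theta_t(v_k)].
}
The sum defining $\phi$ alternates and its terms decrease in size, so $\phi$ lies between $0$ and $\arctan\zeta$.
On this interval, $\cos\phi+e^{\lambda/2}\sin\phi$ is monotone, with end values $1$ and $e^{\lambda/2}$.
The logarithm of the average in Eq.~\eqref{eq:LOE} therefore differs from $\log\mathbb E_N[e^{\sum F}]$ by at most $|\lambda|/2$.

We next use a theorem of Forrester and Rains~\cite{FR}.
Superimpose two independent LOE samples and order the points as $w_1<\dots<w_{2N}$.
Then $(w_1,w_3,\dots,w_{2N-1})$ is distributed as the Laguerre unitary ensemble with weight $e^{-4v/N}$.
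Every nonnegative nonincreasing $F$ satisfies
\eq{
2\sum_{k\ \mathrm{odd}}F(w_k)-F(0)\le\sum_{k=1}^{2N}F(w_k)\le2\sum_{k\ \mathrm{odd}}F(w_k).
\label{eq:interlace}
}
It follows that $e^{-F(0)}Z_N\le(\mathbb E_N[e^{\sum F}])^2\le Z_N$, where $Z_N$ is the average of $e^{2\sum F}$ in the unitary ensemble.
This $Z_N$ is Eq.~\eqref{eq:Z} with $K$ replaced by the Laguerre kernel, which converges to $K$ (Sec.~\ref{sec:Pf} of SM).
Letting $N\to\infty$ proves Eq.~\eqref{eq:half}.

For the variance, put $\Theta=\sum_k(-1)^{k+1}\theta_t(v_k)\in[0,1]$.
The convergence in Eq.~\eqref{eq:LOE} extends to the Taylor coefficients in $\lambda$ (Sec.~\ref{sec:LOE} of SM), and the second order gives
\eq{
\av{Q_t^2}_c=\frac14\lim_{N\to\infty}\Big\{\mathbb E_N\Big[\sum_k\theta_t(v_k)^2\Big]+2\mathbb E_N[\Theta]-\mathbb E_N[\Theta^2]-\mathbb E_N[\Theta]^2\Big\}.
}
The last three terms add up to a number in $[0,1/2]$.
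By Eq.~\eqref{eq:interlace} applied to $\theta_t^2$, the first term lies below its unitary counterpart by an amount in $[0,1/2]$.
That counterpart tends to $\int\theta_t(v)^2K(v,v)\,dv=2\,\partial_\lambda^2\log Z|_{\lambda=0}$, which proves Eq.~\eqref{eq:varbound}.

{\it Derivation of Eq.~\eqref{eq:cross}.---}
Let $\mathcal N(v)$ count the points in $[0,v]$ of the determinantal process with kernel $K$.
It is known that $\mathbb E\mathcal N(v)=4\sqrt v/\pi+O(1)$ and $\mathrm{Var}\,\mathcal N(v)=O(\log(2+v))$~\cite{Sosh}.
Moreover, $\mathcal N(v)$ is distributed as a sum of independent Bernoulli variables~\cite{HKPV}.
Bennett's bound then gives, for $a\ge0$,
\eq{
\log\mathbb E\,e^{a(\mathcal N-\mathbb E\mathcal N)}\le(e^a-1-a)\,\mathrm{Var}\,\mathcal N .
}
We have $Z=\mathbb E\exp\int\mathcal N\,d\nu$, where $\nu=-2\,dF$ is a positive measure on $[0,t^2]$.
For $t>0$ its mass is $a=\log(1+\zeta^2)\le|\lambda|$, and $e^a-1-a\le\zeta^4/2$.
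Jensen's inequality, applied to $\mathbb E$ for the lower bound and to $\nu/a$ for the upper bound, gives
\eq{
0\le\log Z-\int\mathbb E\mathcal N\,d\nu\le C\zeta^4\log(2+t).
}
Integration by parts gives $\int\mathbb E\mathcal N\,d\nu=(8t/\pi)\int_0^1F(t^2s^2)\,ds+O(|\lambda|)$.
Together with Eq.~\eqref{eq:half}, this proves Eq.~\eqref{eq:cross}.

\clearpage
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S-\arabic{equation}}

\section*{Supplemental Material}

The derivation of Eqs.~\eqref{eq:main} and \eqref{eq:LOE} is divided into four parts:
\begin{itemize}
\item[] (I) Polynomial representation of the Hubbard dynamics,
\item[] (II) Exact amplitude for the alternating state,
\item[] (III) Derivation of Eq.~\eqref{eq:LOE},
\item[] (IV) Derivation of Eq.~\eqref{eq:main}.
\end{itemize}
We assume $c=4\gamma>0$.
The final formulas extend to $\gamma=0$ by continuity.

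\section{Polynomial representation of the Hubbard dynamics}
\label{sec:poly}

\subsection{A deformed exterior algebra}

We use the wedge construction of Refs.~\cite{KMS,Uglov} in its rational form.
For a polynomial $F(s_1,\dots,s_n)$, let $F^{(j)}$ be the result of exchanging $s_j$ and $s_{j+1}$, and put
\eq{
T_jF=F^{(j)}+c\,\frac{F-F^{(j)}}{s_j-s_{j+1}} .
}
These operators satisfy the relations of the symmetric group and commute with multiplication by symmetric polynomials~\cite{Lusztig}.
Let $\Pi_j$ exchange the spins $j$ and $j+1$.
Define $\mathcal F_n$ as the quotient of $\mathbb C[s_1,\dots,s_n]\otimes(\mathbb C^2)^{\otimes n}$ by the images of all $1+T_j\Pi_j$.

Concatenation makes $\mathcal F=\bigoplus_n\mathcal F_n$ an algebra.
It is generated by the elements $\varphi_\sigma:=\varphi(s)\otimes\sigma$, where $\varphi$ is a polynomial and $\sigma=\up,\dn$.
They satisfy
\eq{
\{\varphi_\sigma,\psi_\sigma\}=0,\qquad\{\varphi_\up,\psi_\dn\}=cB(\varphi,\psi),\qquad
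B(\varphi,\psi):=\frac{\varphi(s_1)\psi(s_2)-\psi(s_1)\varphi(s_2)}{s_1-s_2}\otimes\up\otimes\dn .
\label{S:rel}
}
We need three consequences.

(a) Let $p_x$ be any monic polynomials of degree $x=0,1,\dots$, and write $d_x=p_{x\up}p_{x\dn}=-p_{x\dn}p_{x\up}$.
The ordered monomials $p_{x_1\sigma_1}\cdots p_{x_n\sigma_n}$, with $x_1\le\dots\le x_n$ and each repeated site forming a doublon $d_x$, are a basis of $\mathcal F_n$.
Indeed, $T_j$ acts as a transposition on the leading degree, and taking coinvariants of a finite group is exact.
The associated graded algebra is therefore the ordinary exterior algebra.
We identify ordered monomials with Fock states.

(b) Symmetric polynomials act on $\mathcal F_n$.
For a polynomial $G$, the product $\hat G:=\prod_aG(s_a)$ acts as the algebra homomorphism $\varphi_\sigma\mapsto(G\varphi)_\sigma$.
We write $\chi_z:=\prod_a(s_a-z)$.
The sum $\hat s:=\sum_as_a$ acts as the derivation $\varphi_\sigma\mapsto(s\varphi)_\sigma$.
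It is injective for $n\ge1$, because it is injective on the leading degree.

(c) $B(\varphi,\psi)$ commutes with $\varphi_\up$ and $\varphi_\dn$.
This follows from $\varphi_\sigma^2=0$ and $cB(\varphi,\psi)=\{\varphi_\up,\psi_\dn\}=-\{\psi_\up,\varphi_\dn\}$.

\subsection{Finite chains and the domain wall}

Let $P$ be monic of degree $\ell$, and let $\mathcal I_P$ be the span of all elements $\Phi\,(P\varphi)_\sigma$ with $\Phi\in\mathcal F$.
Symmetric polynomials preserve $\mathcal I_P$.
Choose $p_x$ divisible by $P$ for $x\ge\ell$.
An ordered monomial times $(P\varphi)_\sigma$ is then a monomial on the sites $x<\ell$ times an element of $\hat P\mathcal F_k$ with $k\ge1$.
The latter space is spanned by ordered monomials on the sites $x\ge\ell$.
Hence $\mathcal I_P$ is spanned by the ordered monomials that reach a site $x\ge\ell$, and
\eq{
\mathcal M^P:=\mathcal F/\mathcal I_P
}
is the Fock space of the chain $0\le x<\ell$.

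In the $2N$-particle sector, the domain wall $d_{\ell-N}\cdots d_{\ell-1}$ is the unique basis vector of highest degree.
Let $\tau^P(\Phi)$ be its coefficient in $\Phi$, with $\tau^P=0$ if $\ell<N$.
This functional does not depend on the choice of the monic $p_x$.

Let $u$ be a zero of $P$, and put $P_u=P/(s-u)$.
Then
\eq{
\tau^P(\chi_u\Phi)=\tau^{P_u}(\Phi),\qquad
\tau^P\big(\hat G\,[\Phi P_{u\up}P_{u\dn}]\big)=G(u)G(u+c)\,\tau^{P_u}(\hat G\Phi).
\label{S:tau}
}
The first identity holds because $\chi_u$ maps $\mathcal I_{P_u}$ into $\mathcal I_P$ and shifts every site by one.
For the second, work first modulo $\mathcal I_{s-u}$, that is, on a single site.
There, three-particle states vanish and the two-particle sector is one-dimensional.
Equation~\eqref{S:rel} gives $1_\up s_\dn\equiv u\,1_\up1_\dn$, $s_\up1_\dn\equiv(u+c)1_\up1_\dn$, and $s_\up s_\dn\equiv u(u+c)1_\up1_\dn$.
Symmetric polynomials therefore act on this sector by evaluation at $(u,u+c)$.
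Applying $\hat P_u$, we obtain, modulo $\mathcal I_P$,
\eq{
(GP_u)_\up(GP_u)_\dn\equiv G(u)G(u+c)P_{u\up}P_{u\dn},\qquad(P_u\varphi)_\sigma P_{u\up}P_{u\dn}\equiv0 .
}
The first relation reduces the claim to $G=1$.
By the second, both sides of the claim then vanish for $\Phi\in\mathcal I_{P_u}$.
They agree for ordered monomials on the sites $x<\ell-1$, as one sees by taking $p_{\ell-1}=P_u$.

\subsection{Orthogonal polynomials and time evolution}

Let $\mu$ be a positive measure supported on a set $\mathcal Z$ of $\ell$ real points.
Let $p_0,\dots,p_{\ell-1}$ be its monic orthogonal polynomials, with squared norms $h_x$, and put $p_\ell=P=\prod_{u\in\mathcal Z}(s-u)$.
They satisfy
\eq{
sp_x=p_{x+1}+b_xp_x+\kappa_x^2p_{x-1},\qquad\kappa_x^2=h_x/h_{x-1}.
}
The Christoffel--Darboux formula reads
\eq{
\eta_x:=\sum_{y\le x}d_y/h_y=B(p_{x+1},p_x)/h_x .
}
By (c) and $p_{y\sigma}d_y=0$, we have $\eta_{y-1}p_{y\sigma}=p_{y\sigma}\eta_y$ and $\eta_{y-1}d_y=d_y\eta_y$.
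Take an ordered monomial $\Phi$ on the sites $y\le x$, insert $d_y/h_y$ at an empty site, and sum over that site.
Each gap between occupied sites contributes a difference of two $\eta$'s, and the sum telescopes:
\eq{
\sum_{y\le x}h_y^{-1}\,(\Phi\text{ with a doublon added at }y)=\Phi\,\eta_x .
\label{S:eta}
}
Right multiplication by $\eta_x$ is thus the $\eta$-pairing operator~\cite{Yang} of the sites $y\le x$.

Now apply $\hat s$ to an ordered monomial.
The order is violated only inside a doublon, where
\eq{
p_{x+1,\up}p_{x\dn}&=-p_{x\dn}p_{x+1,\up}+c\,h_x\eta_x,\\
\kappa_x^2p_{x\up}p_{x-1,\dn}&=-\kappa_x^2p_{x-1,\dn}p_{x\up}+c\,h_x\eta_{x-1}.
\label{S:straight}
}
Use Eq.~\eqref{S:eta} and pass to the normalized polynomials $\tilde p_x=p_x/\sqrt{h_x}$.
On $\mathcal M^P$ we find
\eq{
\hat s=\mathcal A_++\mathcal A_-+\mathcal B+c(D+2X),
\label{S:s}
}
where $\mathcal B=\sum_{x,\sigma}b_xn_{x\sigma}$, and $X$ moves one doublon to any empty site on its left with amplitude one.
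For uniform hopping, this is a form of the Yangian generator of Uglov and Korepin~\cite{UK}.

Finally, let the measure depend on time as $\mu_t=e^{-2ts}\mu$.
The polynomial $P$ does not change.
Differentiating the orthogonality relations gives $\dot p_x=2\kappa_x^2p_{x-1}$ and $\dot h_x=-2b_xh_x$.
The coefficients therefore obey the Toda equations~\cite{Moser},
\eq{
\dot\kappa_x=\kappa_x(b_{x-1}-b_x),\qquad\dot b_x=2(\kappa_x^2-\kappa_{x+1}^2),\qquad\kappa_0=\kappa_\ell=0 .
\label{S:Toda}
}
We also have $\partial_t\tilde p_x=2\kappa_x\tilde p_{x-1}+b_x\tilde p_x$.
By Eq.~\eqref{S:straight}, the time derivative acts on normalized ordered monomials as $2\mathcal A_-+\mathcal B+2cX$.
In this moving basis, the coefficients of $e^{t(\hat s-cN)}\Phi$ evolve with the generator
\eq{
\hat s-cN-(2\mathcal A_-+\mathcal B+2cX)=\mathcal A_+-\mathcal A_-+c(D-N)=\mathcal G .
}
Let $\Lambda_r$ be the last $N$ sites, and define $W_N^f:=\sum_{|Y|=N}\prod_{y\in Y}f_yd_y/h_y$ with the polynomials at time zero.
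For the chain with hopping amplitudes $\kappa_x(t)$, we conclude that
\eq{
\sum_{|Y|=N}\sbra{\Lambda_r}\mathrm Te^{\int_0^t\mathcal G}\sket Y\prod_{y\in Y}f_y=\frac{\tau^P(e^{t\hat s}W_N^f)}{\tau^P(e^{t\hat s}W_N^{f=1})}.
\label{S:ratio}
}
The $f$-independent normalization is fixed by the fact that the left side equals one for $f=1$.

\section{Exact amplitude for the alternating state}
\label{sec:overlap}

Let $\ell$ be even, $N\le\ell/2$, and $\mu$ symmetric under $s\to-s$, so that $b_x=0$ at time zero.
Define $R$ and the weights $w_u$ by
\eq{
R:=\frac{p_{\ell-1}}{h_{\ell-1}},\qquad\frac{R(s)}{P(s)}=\sum_{u\in\mathcal Z}\frac{w_u}{s-u}.
}
Up to normalization, $w$ is the spectral measure of the Jacobi matrix at the last site.
For fixed $P$, every choice of positive weights $w_u=w_{-u}$ occurs.
We take
\eq{
f_x=\alpha+\beta\epsilon_x,\qquad\epsilon_x=(-1)^{\ell-1-x},\qquad
\phi_k:=\prod_{j=0}^{k-1}\big(\alpha+(-1)^j\beta\big),
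}
so that $\phi_k$ is the product of $f_x$ over the last $k$ sites.
For a symmetric polynomial $g$ of $2N$ variables, put $S_N[g]:=\tau^P(g\,W_N^f)$.

To state the result, introduce anticommuting variables $e_1,\dots,e_N$.
For $\xi(r)$ linear in these variables, define the ordered exponential
\eq{
\mathsf E_a^b[\xi]:=\sum_{m\ge0}\int_{a<r_1<\dots<r_m<b}\xi(r_1)\cdots\xi(r_m)\,dr_1\cdots dr_m .
}
Put $\xi_c(r):=\sum_ie_i\,2s_ie^{(2s_i+c)r}$, and let $\xi_0$ be the same expression at $c=0$.
We write $(\cdot)_m$ for the part of degree $m$, $[\,\cdot\,]_{\rm top}$ for the coefficient of $e_1\cdots e_N$, and $\Delta(s)=\prod_{i<j}(s_j-s_i)$.
This section proves
\eq{
S_N[e^{t\hat s}]=\frac1{N!}\sum_{s\in\mathcal Z^N}\prod_iw_{s_i}\,\Delta(s^2)\sum_{m=0}^N(-\beta)^m\phi_{N-m}
\Big[\big(\mathsf E_0^t[\xi_c]\big)_m\big(\mathsf E_{-\infty}^t[e^{ct}\xi_0]\big)_{N-m}\Big]_{\rm top}.
\label{S:overlap}
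}
Integrals from $-\infty$ are continued analytically from $s_i>0$.
They are given by de Bruijn's formula~\cite{deBruijn} and Schur's Pfaffian identity:
\eq{
\int_{r_1<\dots<r_m<0}\det[a_ie^{a_ir_j}]\,dr=\prod_{i<j}\frac{a_j-a_i}{a_j+a_i}.
\label{S:Schur}
}
The factor $\Delta(s^2)$ cancels these poles, so the summand of Eq.~\eqref{S:overlap} is entire in $s$.
Both sides are continuous in $c$ and $\mathcal Z$.
We may therefore assume that $c$ and the positive points of $\mathcal Z$ are linearly independent over $\mathbb Q$.

\subsection{Recursion relations}

Let $W_N$ denote $W_N^f$ for $f=\epsilon$, with $W_0=1$ and $W_{-1}=0$.
Put
\eq{
\eta:=\eta_{\ell-1}=B(P,R)=\sum_{u\in\mathcal Z}w_uP_{u\up}P_{u\dn}.
}
By Eq.~\eqref{S:eta}, $W_N^f=\sum_k\alpha^k\beta^{N-k}W_{N-k}\eta^k/k!$.
The key identity holds in $\mathcal F$, before taking the quotient:
\eq{
\hat s\,W_N=c\big(W_{N-1}\eta-W_{N-2}\eta^2\big)+W_{N-1}\big(R_\up P_\dn-R_\dn P_\up\big).
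\label{S:key}
}
To prove it, use Eq.~\eqref{S:s} and keep the hop from site $\ell-1$ to site $\ell$.
On every inner bond, the hops that break a doublon at either end cancel, because $\epsilon_{x+1}=-\epsilon_x$.
The hop to site $\ell$ gives the last term, since $d_{\ell-1}R_\sigma=0$.
For the remaining part, $\sum_{x>y}\epsilon_x=(1-\epsilon_y)/2$ shows that $D+2X$ multiplies the coefficient $\prod_{y\in Y}\epsilon_y$ of a configuration $Y$ by
\eq{
N+2\sum_{y\in Y}\epsilon_y\sum_{x>y,\ x\notin Y}\epsilon_x=\sum_{y\in Y}\epsilon_y-2\sum_{\substack{x,y\in Y\\y<x}}\epsilon_x\epsilon_y .
}
The two sums on the right produce $W_{N-1}\eta$ and $W_{N-2}\eta^2/2$, respectively.

Write $S_N=\sum_k\alpha^k\beta^{N-k}S_N^{(k)}$.
Equations~\eqref{S:tau} and \eqref{S:key} and the definition of $\tau^P$ give
\begin{align}
\partial_\alpha S_N[\hat G]&=\sum_{u\in\mathcal Z}w_uG(u)G(u+c)\,S_{N-1}[\chi_u\hat G],\label{S:R1}\\
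S_N^{(0)}[\hat sg]&=c\big(S_N^{(1)}[g]-2S_N^{(2)}[g]\big),\label{S:R2}\\
S_N[1]&=\phi_N\times(\text{a constant independent of }\alpha,\beta).\label{S:R3}
\end{align}

\subsection{A solution of the recursion relations}

Insert $\mathsf E_0^t[\xi_c]=(\mathsf E_{-\infty}^0[\xi_c])^{-1}\mathsf E_{-\infty}^t[\xi_c]$ into the right side of Eq.~\eqref{S:overlap}.
Let $J$ be the set of indices taken from the inverse factor, and $I$ its complement.
By Eq.~\eqref{S:Schur}, the right side becomes $C_N[e^{t\hat s}]$, where
\eq{
C_N[g]:=\frac1{N!}\sum_{s\in\mathcal Z^N}\prod_iw_{s_i}\sum_{I\sqcup J=\{1,\dots,N\}}
&\beta^{|J|}\varrho(s_J)\prod_{i\in I,\,j\in J}(s_i^2-s_j^2)\;\Delta(s_I)^2\,\mathsf r_{|I|}(s_I)\\
&\times g\big(\{s_i,s_i+c\}_{i\in I},\{s_j,-s_j\}_{j\in J}\big).
\label{S:cand}
}
Here $\varrho(s_J)$ is $(-1)^{|J|}\Delta(s_J^2)$ times the coefficient of $\prod_{j\in J}e_j$ in the inverse factor.
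It is symmetric and independent of $\alpha$ and $\beta$.
The other function is
\eq{
\mathsf r_n(s):=\sum_{T\subset\{1,\dots,n\}}(-\beta)^{|T|}\phi_{n-|T|}
\prod_{i\in T}\frac{2s_i}{2s_i+c}
\prod_{\substack{i,j\in T\\i<j}}\frac{s_i+s_j}{s_i+s_j+c}
\prod_{i\in T,\,j\notin T}\frac{s_j+s_i}{s_j-s_i}.
}
It is symmetric, so it has no poles at $s_i=s_j$.
Thus $\varrho$ and $\mathsf r_n$ have poles only at $2s_i+c=0$ and $s_i+s_j+c=0$, and these do not occur on $\mathcal Z$.

Write $\mathsf r_n=\sum_k\alpha^k\beta^{n-k}\mathsf r_n^{(k)}$.
We claim that
\begin{align}
\partial_\alpha\mathsf r_n&=\sum_{j=1}^n\mathsf r_{n-1}(\{s_i\}_{i\ne j})\prod_{i\ne j}\frac{s_j-s_i-c}{s_j-s_i},\label{S:r1}\\
E_n&:=\sum_i(2s_i+c)\,\mathsf r_n^{(0)}-c\big(\mathsf r_n^{(1)}-2\mathsf r_n^{(2)}\big)=0.\label{S:r2}
\end{align}
We prove both by induction on $n$, comparing residues in the manner of Ref.~\cite{Korepin}.
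The case $n=0$ is trivial.
As a function of $s_1$, $\mathsf r_n$ has only simple poles, and its definition gives
\begin{align}
\mathop{\rm Res}_{s_1=-c/2}\mathsf r_n&=\frac{\beta c}2\prod_{j\ge2}\frac{s_j+s_1}{s_j-s_1}\;\mathsf r_{n-1},\label{S:res1}\\
\mathop{\rm Res}_{s_1=-s_2-c}\mathsf r_n&=\frac{-4\beta^2c\,s_1s_2}{(2s_1+c)(2s_2+c)}\prod_{j\ge3}\frac{(s_j+s_1)(s_j+s_2)}{(s_j-s_1)(s_j-s_2)}\;\mathsf r_{n-2},\label{S:res2}\\
\lim_{s_1\to\infty}\mathsf r_n&=\alpha\,\mathsf r_{n-1},\qquad
\mathsf r_n|_{s_1=0}=(\alpha+\beta)\,\mathsf r_{n-1}|_{\beta\to-\beta}.\label{S:lim}
\end{align}
In the residues, $s_1$ takes its value at the pole.
Equation~\eqref{S:lim} uses $\phi_{k+1}-(-1)^k\beta\phi_k=\alpha\phi_k$ and $\phi_{k+1}=(\alpha+\beta)\phi_k|_{\beta\to-\beta}$.

Consider Eq.~\eqref{S:r1}.
At $s_1=-c/2$, only the terms $j\ge2$ on the right are singular, and $s_j-s_1-c=s_j+s_1$.
At $s_1=-s_2-c$, only the terms $j\ge3$ are singular, and $(s_j-s_1-c)(s_j-s_2-c)=(s_j+s_2)(s_j+s_1)$.
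These factors complete the products in Eqs.~\eqref{S:res1} and \eqref{S:res2}.
The residues of the two sides therefore agree by the induction hypothesis.
By symmetry, the same holds at $s_1=-s_k-c$, and neither side has a pole at $s_1=s_k$.
As $s_1\to\infty$, both sides tend to $\mathsf r_{n-1}+\alpha\partial_\alpha\mathsf r_{n-1}$, so they are equal.

Consider Eq.~\eqref{S:r2}.
The residues of $E_n$ are multiples of $E_{n-1}$ or $E_{n-2}$, and hence vanish.
By Eq.~\eqref{S:lim}, $\mathsf r_n^{(0)}=O(1/s_1)$, so $E_n$ is bounded at infinity and thus independent of $s_1$.
Evaluating it at $s_1=0$ gives $E_n=(-1)^{n-1}E_{n-1}=0$.

We can now check that $C_N$ satisfies Eqs.~\eqref{S:R1}--\eqref{S:R3}.
On the argument of $g$ in Eq.~\eqref{S:cand},
\eq{
\chi_u=\prod_{i\in I}(u-s_i)(u-s_i-c)\prod_{j\in J}(u^2-s_j^2),\qquad\hat s=\sum_{i\in I}(2s_i+c).
}
Hence Eq.~\eqref{S:r1} gives Eq.~\eqref{S:R1}, and Eq.~\eqref{S:r2} gives Eq.~\eqref{S:R2}.
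Equation~\eqref{S:R3} follows by setting $t=0$ on the right side of Eq.~\eqref{S:overlap}, where only $m=0$ survives.

\subsection{Uniqueness}

We prove $S_N=C_N$ by induction, starting from $S_0=C_0=1$.
The products $\hat G$ span the symmetric polynomials, so Eq.~\eqref{S:R1} shows that $S_N-C_N$ does not depend on $\alpha$.
Write it as $\beta^N\delta$.
Equations~\eqref{S:R2} and \eqref{S:R3} imply
\eq{
\delta[\hat sg]=0\quad\text{for all }g,\qquad\delta[1]=0.
\label{S:delta}
}
We first show that $\delta$ involves only states with paired rapidities $\pm u$, as expected for an integrable initial state~\cite{PPV,RBC}.
We then eliminate these states by varying the weights $w_u$.

{\it Step 1: eigenvalues of $\hat s$.}
Let $\tilde P$ divide $P$, with zeros $z_0,z_1,\dots$, and use the basis $p_x=\prod_{y<x}(s-z_y)$ in $\mathcal M^{\tilde P}$.
Then $sp_x=p_{x+1}+z_xp_x$ and $B(p_{x+1},p_x)=d_x$.
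Thus $\hat s$ is triangular with respect to the degree, and its eigenvalues are $\sum_az_{x_a}+cD$.
By rational independence, an eigenvalue vanishes only if $D=0$ and the occupied $z_x$ form pairs $\pm u$.
So $\hat s$ is invertible on the $2N$-particle sector whenever $\tilde P$ has fewer than $N$ such pairs of zeros.

{\it Step 2: the kernel of $\hat s$.}
Let $\mathcal K$ be the generalized kernel of $\hat s$ in the $2N$-particle sector of $\mathcal M^P$.
For $V\subset\mathcal Z$, the operator $\chi_V=\prod_{v\in V}\chi_v$ factors through $\mathcal M^{\tilde P}$ with $\tilde P=P/\prod_{v\in V}(s-v)$, and both maps commute with $\hat s$.
By Step 1,
\eq{
\chi_V=0\ \text{ on }\mathcal K\quad\text{if $\mathcal Z\setminus V$ contains fewer than $N$ pairs }\pm u.
\label{S:chiV}
}
Consider a joint generalized eigenspace of the symmetric polynomials in $\mathcal K$.
The eigenvalue $\bar\chi(z)$ of $\chi_z$ is a monic polynomial of degree $2N$.
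Suppose that it vanished on fewer than $N$ complete pairs.
Choosing a point with $\bar\chi\ne0$ from each other pair would give an invertible $\chi_V$, contradicting Eq.~\eqref{S:chiV}.
Hence $\bar\chi(z)=\prod_{u\in U}(z-u)$, where $U\subset\mathcal Z$ consists of $N$ pairs.

For $u\in U$, let $V$ consist of $u$ and one point from each pair outside $U$.
Equation~\eqref{S:chiV} then gives $\chi_u=0$ on this eigenspace.
The monic operator polynomial $\chi_z$ has $2N$ distinct zeros, so it equals the scalar $\bar\chi(z)$.
Every symmetric polynomial $g$ therefore acts on the eigenspace as the number $g(U)$.
We denote the projector onto this eigenspace by $\mathcal P_U$.
It depends on $P$ but not on the weights.

Choose a polynomial $\pi$ with $\pi(0)=1$ such that $\pi(\hat s)$ projects onto $\mathcal K$ and vanishes on all terms of Eq.~\eqref{S:cand} with $I\ne\emptyset$.
This is possible because $\hat s\ne0$ on those terms.
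Equation~\eqref{S:delta} gives
\eq{
\delta[g]=\delta[\pi(\hat s)g]=\sum_U\delta_U\,g(U),\qquad
\delta_U=\tau^P(\mathcal P_UW_N)-k_U\prod_{u\in U,\,u>0}w_u ,
}
where $k_U$ comes from the terms $I=\emptyset$ and does not depend on the weights.

{\it Step 3: dependence on the weights.}
Both $R$ and $\eta$ are linear in the weights, and $\hat s$ is injective on $\mathcal F_{2N}$.
By induction, Eq.~\eqref{S:key} shows that $W_N$ is a homogeneous polynomial of degree $N$ in the $w_u$ with $u>0$.

Set $w_u=w_{-u}=0$ for one pair.
Then $(P,R)=(s^2-u^2)(\tilde P,\tilde R)$, where $(\tilde P,\tilde R)$ belongs to a chain of $\ell-2$ sites with alternating states $\tilde W_N$.
By (b), the elements $\chi_u\chi_{-u}\tilde W_N$ solve Eq.~\eqref{S:key} for $(P,R)$.
Injectivity of $\hat s$ gives $W_N=\chi_u\chi_{-u}\tilde W_N$, and hence $\mathcal P_UW_N=0$ whenever $u\in U$.

Thus $\delta_U$ has degree $N$ and is divisible by $\prod_{u\in U,\,u>0}w_u$, so it is a constant multiple of this monomial.
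Different sets $U$ give different monomials.
Since $\sum_U\delta_U=\delta[1]=0$ for all positive weights, every $\delta_U$ vanishes.
This proves Eq.~\eqref{S:overlap}.

\section{Derivation of Eq.~(\ref{eq:LOE})}
\label{sec:LOE}

\subsection{Approximating the uniform chain}

Fix an even $N$.
In the labeling of the main text, consider the chain $x\le N$ whose $k$th bond from the right end has the time-independent amplitude $\sqrt{k/N}$.
The bond between the sites $0$ and $1$ has amplitude one.
Let $M_N(\lambda,t)$ be the power series in $t$ obtained from Eq.~\eqref{eq:amp} for this chain.
We first show that
\eq{
\lim_{N\to\infty}M_N(\lambda,t)=\av{e^{\lambda Q_t}},
\label{S:limit}
}
locally uniformly in complex $\lambda$ and $t$.

After $n$ applications of $\mathcal G$ to $\sbra{\Lambda_r}$, each species differs from the domain wall by at most $n$ hops.
Its configuration corresponds to a Young diagram with at most $n$ boxes.
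It therefore has $O(\sqrt{n+1})$ displaced particles and allowed hops, and each hop has amplitude at most $\sqrt{1+n/N}$.
After $k$ applications, the ratio of the $f$ factors has modulus at most $e^{|\lambda|k}$.
The $k$th term of the series is thus bounded by
\eq{
\prod_{n=1}^k\Big(C'|t|e^{|\lambda|}\sqrt{1/n+1/N}\Big),
}
where $C'$ depends only on $\gamma$.
For bounded $t$ and $\lambda$, this is summable uniformly in large $N$.
The same bound without $1/N$ holds for uniform open chains of any length.
Each coefficient is a polynomial in the amplitudes within distance $k$ of the origin, and these tend to one.
Dominated convergence gives Eq.~\eqref{S:limit}.

To compute $M_N$, keep the last $\ell$ sites and relabel them $0,\dots,\ell-1$.
Let the amplitudes evolve by Eq.~\eqref{S:Toda} from $\kappa_x^2=(\ell-x)/N$ and $b_x=0$.
Constant $\kappa_x$ and $b_x=2t/N$ solve all of these equations except the one for $b_0$.
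The discrepancy moves by at most one site per order in $t$, so $\kappa_x(t)=\kappa_x(0)+O(t^x)$.
For large $\ell$, any given Taylor coefficient of $M_N$ therefore equals that of Eq.~\eqref{S:ratio} divided by $\phi_N$, with
\eq{
\alpha+\beta=e^\lambda,\qquad\alpha-\beta=1,\qquad\phi_{N-m}/\phi_N=e^{-\lambda\lfloor m/2\rfloor}.
}

Read from the right end, the initial Jacobi matrix is a truncation of that of the Hermite polynomials.
The first $2\ell-1$ moments of the normalized measure $w$ are thus those of the centered Gaussian of variance $1/N$.
Each Taylor coefficient of the summand in Eq.~\eqref{S:overlap} is a polynomial in $s$.
We may therefore replace the sums over $\mathcal Z$ by integrals against this Gaussian, which we denote by $w(ds)$.
The numerator of Eq.~\eqref{S:ratio} is then entire in $t$, and the denominator is proportional to $e^{cNt+2t^2}$.
Their ratio, divided by $\phi_N$, equals $M_N$ for all $t$.

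\subsection{The Gaussian integrals}

For $l=0,\dots,N-1$, put $F_l(r)=\int w(ds)\,s^{2l}e^{2rs}$ and $\Omega(r)=\sum_le_{l+1}F_l'(r)$.
The function $F_l$ is $e^{2r^2/N}$ times a polynomial of degree $l$ in $r^2$.

Apply the Laplace expansion to $\Delta(s^2)=\det[s_i^{2l}]$ in Eq.~\eqref{S:overlap}.
The two ordered exponentials are then integrated separately.
An antisymmetric coefficient $a(s_1,\dots,s_k)$ is replaced by the $k$-form with components
\eq{
\frac1{k!}\int\prod_{i=1}^kw(ds_i)\,\det[s_i^{2l_j}]_{i,j=1}^k\,a(s_1,\dots,s_k),\qquad l_1<\dots<l_k .
\label{S:hat}
}
This maps $\mathsf E_0^t[\xi_c]$ to $\mathsf E_0^t[e^{cr}\Omega(r)]$.

Let $\mathsf U(t)$ be the image of $\mathsf E_{-\infty}^t[\xi_0]$.
The determinant in Eq.~\eqref{S:hat} cancels the poles of Eq.~\eqref{S:Schur}.
Each component of $\mathsf U(t)$ is therefore the Gaussian integral of a polynomial times $e^{2t\sum s_i}$, so $\mathsf U(t)\to1$ as $t\to i\infty$.
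The equation $\partial_t\mathsf E_{-\infty}^t[\xi_0]=\mathsf E_{-\infty}^t[\xi_0]\,\xi_0(t)$ gives $\partial_t\mathsf U=\mathsf U\,\Omega(t)$.
Hence $\mathsf U(t)$ is the ordered exponential of $\Omega$ along the path $i\infty\to0\to t$.

On this path, $v=t^2-r^2$ decreases from $\infty$ to $0$, and on its real part $e^{-c(t-r)}=\theta_t(v)$.
Let $\mathsf E$ denote the ordered exponential along the path.
Cancelling the factor $e^{cNt}$, we obtain
\eq{
M_N=\sum_{m=0}^N(-\beta)^me^{-\lambda\lfloor m/2\rfloor}\,
\frac{\big[(\mathsf E[\theta_t\Omega])_m(\mathsf E[\Omega])_{N-m}\big]_{\rm top}}{\big[\mathsf E[\Omega]\big]_{\rm top}} .
}
Now $dF_l/dv$ is $e^{-2v/N}$ times a polynomial of degree $l$ in $v$.
The top coefficient of a product of $N$ factors $\Omega\,dr$ is therefore proportional to $\Delta(v)\prod_je^{-2v_j/N}dv_j$, which is the LOE density.

Merge the two ordered integrals into one, with $v_1<\dots<v_N$.
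Suppose that the factors $\theta_t$ sit at $v_{k_1},\dots,v_{k_m}$.
Along the path their positions are $N+1-k_a$.
Since $N$ is even, moving them to the front gives the sign $(-1)^{m(m+1)/2}\prod_a(-1)^{k_a+1}$.
Thus
\eq{
M_N&=\sum_{m=0}^N\beta^me^{-\lambda\lfloor m/2\rfloor}(-1)^{\lfloor m/2\rfloor}\,\mathbb E_N[\Theta_m],\\
\Theta_m&:=\sum_{k_1<\dots<k_m}\prod_{a=1}^m(-1)^{k_a+1}\theta_t(v_{k_a}).
\label{S:MN}
}
We have $\beta=(e^\lambda-1)/2=\zeta e^{\lambda/2}$ and $\Xi=\sum_m(i\zeta)^m\Theta_m$.
For real $\lambda$, the even terms of Eq.~\eqref{S:MN} give $\mathrm{Re}\,\Xi$ and the odd terms give $e^{\lambda/2}\,\mathrm{Im}\,\Xi$.
With Eq.~\eqref{S:limit}, this proves Eq.~\eqref{eq:LOE}.

\section{Derivation of Eq.~(\ref{eq:main})}
\label{sec:Pf}

Put $y=4v/N$ and let $\psi_k(y)=e^{-y/2}L_k(y)$ be the orthonormal Laguerre functions.
Define
\eq{
\Psi_k=\sum_{j\le k}\psi_j,\qquad g_k=-\psi_k'=\tfrac12(\Psi_k+\Psi_{k-1}),\qquad
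K_N(y,y')=\sum_{k<N}\psi_k(y)\psi_k(y'),
}
with $\Psi_{-1}=0$.
We write $(a\wedge b)(y,y')=a(y)b(y')-b(y)a(y')$.
Orthonormality and $\psi_k(0)=1$ give
\eq{
\int_0^\infty g_k=1,\qquad\int_{y<y'}g_k\wedge g_j=\int_0^\infty(g_k\psi_j-g_j\psi_k)=1\quad(k>j).
}
By de Bruijn's formula, the ordered integral of any determinant of the $g_k$, listed with decreasing $k$, equals one.
In particular, $\det[g_{N-1-i}(y_j)]$, with $0\le i<N$, is the normalized LOE density.

In $\mathbb E_N[\Theta_m]$, move the $m$ marked variables to the first columns of this determinant.
The resulting sign cancels $(-1)^{\lfloor m/2\rfloor}\prod_a(-1)^{k_a+1}$.
Expand in these columns and integrate over the other variables.
This gives
\eq{
(-1)^{\lfloor m/2\rfloor}\mathbb E_N[\Theta_m]=(-1)^{\lfloor m/2\rfloor}\int_{y_1<\dots<y_m}\ \sum_{i_1<\dots<i_m}\det[\tilde g_{i_a}(y_b)]\prod_{j=1}^m\theta_t(v_j)\,dy_j ,
\label{S:minors}
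}
where $\tilde g_i=(-1)^ig_{N-1-i}$.

By the minor summation formula~\cite{Okada}, the sum of determinants is the Pfaffian with entries $\sum_{i<i'}(\tilde g_i\wedge\tilde g_{i'})(y_a,y_b)$.
For odd $m$ it is bordered by $\sum_i\tilde g_i(y_a)$.
Both sums telescope, because $\tilde g_i=\Gamma_i-\Gamma_{i-1}$ with $\Gamma_i=(-1)^i\Psi_{N-2-i}/2$:
\eq{
\sum_i\tilde g_i&=\tfrac12\Psi_{N-1}=\tfrac12K_N(\,\cdot\,,0),\\
\sum_{i<i'}\tilde g_i\wedge\tilde g_{i'}&=\sum_i\Gamma_{i-1}\wedge\Gamma_i=\tfrac14\sum_{j<k<N}\psi_j\wedge\psi_k=-\tfrac14(\partial_y-\partial_{y'})K_N .
}
The minus sign in the last expression cancels the prefactor on the right side of Eq.~\eqref{S:minors}.
That side is therefore $2^{-m}\int\Pf[A]\prod_j\theta_t(v_j)\,dv_j$, where $A$ is built from the rescaled kernel $(4/N)K_N(4v/N,4v'/N)$.
Inserting this into Eq.~\eqref{S:MN} gives Eq.~\eqref{eq:main} for $M_N$, with that kernel in place of $K$.

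Finally, the power series of $L_k$ shows that $\psi_k(4v/N)-J_0(4\sqrt{kv/N})\to0$, uniformly for $k<N$ and for $v$ in compact subsets of $\mathbb C$.
The rescaled kernel is a Riemann sum, so it converges to $K$ locally uniformly, together with its derivatives.
By Hadamard's inequality, the $m$th term of the series is bounded by $(C'')^m(m+1)^{(m+1)/4}/m!$, with $C''$ independent of $N$.
We may thus take $N\to\infty$ term by term, and Eq.~\eqref{S:limit} gives Eq.~\eqref{eq:main}.

\end{document}
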